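\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Man}{\mathsf{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

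\begin{document}

\begin{center}
{\LARGE\bf Uniform boundedness of Mordell--Weil ranks\\[4pt] in $p$-power Kummer towers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Mordell--Weil group of a non-isotrivial elliptic curve over $\C(t)$ stabilizes in the tower $\C(t^{1/p^k})$ at a level depending only on $p$ and on the height of the curve. Hence the rank in this tower has a bound independent of the coefficients. The same holds for every Kummer tower involving finitely many primes. For the full Kummer tower, we reduce uniform boundedness to a bound on the primes dividing the levels at which new points appear.
\end{abstract}

\section*{Introduction}

It is unknown whether non-constant elliptic curves over $\C(t)$ have bounded rank. Kummer base change $t=u^d$ is the classical source of large ranks. It gave Stiller's rank $56$ \cite{Sti87}, Shioda's rank $68$ \cite{Shi92}, only recently surpassed \cite{LZ26}, and unbounded ranks in positive characteristic \cite{Ulm02}.

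Let $E/\C(t)$ be a non-isotrivial elliptic curve of height at most $n$, that is, one with a minimal equation
\begin{equation}\label{eqW}
Y^2=4X^3-g_2X-g_3,\qquad g_2,g_3\in\C[t],\quad \deg g_2\le 4n,\quad \deg g_3\le 6n.
\end{equation}
The group $\mu_d$ acts on $\Gamma_d:=E(\C(t^{1/d}))\otimes\Q$. Sorting its characters by their order gives
\begin{equation}\label{eqNew}
\Gamma_d=\bigoplus_{e\mid d}\Gamma_e^{\rm new},\qquad \dim\Gamma_e^{\rm new}\le 10ne,
\end{equation}
where the inequality comes from the Shioda--Tate formula and the Lefschetz bound. We call $d$ an \textit{exceptional level} of $E$ if $\Gamma_d^{\rm new}\neq0$.

Silverman \cite{Sil00} asked whether the rank of a fixed curve is bounded in this tower. Fastenberg \cite{Fas97} proved it under a numerical condition on the singular fibres. Ellenberg \cite{Ell06} treated $\Z_p$-towers under a hypothesis on the Galois action on a Selmer group. Dolce and Tropeano \cite{DT26} have now answered the question in general, for each fixed abelian variety and all abelian covers with a fixed branch locus. Their bounds depend on the variety, which is reduced modulo primes chosen in terms of it.

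This leaves the problem of uniformity: \textit{is the rank in the tower bounded in terms of the height alone?} The exceptional levels do depend on the coefficients. For instance, Park \cite{Par26} found a member of the Inose--Kuwata family $Y^2=X^3+\alpha X+\beta+t+t^{-1}$ which gains $24$ independent points at level $13$, because of a special isogeny between two Jacobians. Such Noether--Lefschetz loci are countable unions of subvarieties, so finiteness for each curve does not prevent the levels from being unbounded in a family. We settle the problem for the $p$-power towers, and more generally for $\C(t^{1/m^\infty}):=\bigcup_k\C(t^{1/m^k})$.

\begin{thm}\label{thm1}
For all $m,n\ge1$ there is an integer $k=k(m,n)$ such that
$$
E\big(\C(t^{1/m^\infty})\big)=E\big(\C(t^{1/m^k})\big)
$$
for every non-isotrivial elliptic curve $E/\C(t)$ of height at most $n$. In particular, this group has rank at most $10nm^k$.
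\end{thm}

Nothing is assumed about the field of definition of $E$, its reduction, or the type of its singular fibres. By Szpiro's inequality, the height may be replaced by the number of singular fibres. We deduce Theorem \ref{thm1} from a statement about arbitrary levels. Let $\cE_n$ be the set of all exceptional levels of all non-isotrivial curves of height at most $n$.

\begin{thm}\label{thm2}
Let $p$ be a prime and $n\ge1$. Only finitely many $d\in\cE_n$ have a $p$-part which does not divide $24$. In particular, a prime $p\ge5$ divides only finitely many elements of $\cE_n$.
\end{thm}

\begin{cor}\label{cor3}
Let $E$ range over the non-isotrivial curves of height at most $n$.
\begin{itemize}
\item[(i)] For a prime $p\ge5$, the difference $\rk E(\C(t^{1/p^km}))-\rk E(\C(t^{1/m}))$ is bounded independently of $E$, $k$ and $m$.
\item[(ii)] The rank of $E(\C(t^{1/d}))$ is bounded independently of $E$ and $d$ if and only if the elements of $\cE_n$ involve only finitely many primes.
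\end{itemize}
\end{cor}

These results play the role for Kummer towers that Manin's uniform bound on $p$-primary torsion \cite{Man69} plays for torsion points. We do not prove the finiteness of the set of primes in (ii), so uniformity for the full tower remains open. Our constants are not explicit.

The proof attaches to a new point of level $d$ a sequence $G(b)$, indexed by the integers prime to $d$, which vanishes whenever $b/d$ lies in a certain interval. After identifying $\C$ with $\C_p$, we write $G(b)$ as a scalar product of two vectors of bounded dimension. One has cyclotomic entries and is Galois equivariant. The other belongs to a class of sequences satisfying a uniform zero lemma. Automorphisms of $\C_p$ then impose more independent linear conditions on the first vector than its dimension allows. This last step is close in spirit to \cite[\S4.3]{DT26}, where a dimension is made to drop along a chain of Frobenius steps modulo a good prime. Our automorphisms need not fix $E$, and no good reduction is required, which is why the bound is uniform.

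The text has four sections. The sequence $G$ is constructed in Section \ref{sec1} (Proposition \ref{propG}), and the zero lemma is proved in Section \ref{sec2} (Proposition \ref{propZero}). Section \ref{sec3} contains the factorization of $G$ (Proposition \ref{propFactor}). The results above are proved in Section \ref{sec4}.

\section{The Manin map}\label{sec1}

We first translate the existence of a new point into the vanishing of part of a recurrent sequence. Fix $E$ as in \eqref{eqW}, and put
$$
\theta=t\frac{d}{dt},\qquad \Delta=g_2^3-27g_3^2,\qquad J=g_2^3/\Delta,\qquad \delta=3g_3\,\theta g_2-2g_2\,\theta g_3 .
$$
Let $\Sigma$ be the set of non-zero roots of $g_2g_3\Delta\delta$, let $N=|\Sigma|\le32n$, and let $\Pi=\prod_{t'\in\Sigma}(t-t')$. The periods of $dX/Y$ form a lattice $\Lambda$, and $\Lambda\otimes\C$ is the space of solutions of the Picard--Fuchs operator
\begin{equation}\label{eqPF}
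\cL=\Big(\theta+\frac{11}{12}\frac{\theta\Delta}{\Delta}-\frac{\theta\delta}{\delta}\Big)\Big(\theta+\frac1{12}\frac{\theta\Delta}{\Delta}\Big)+\frac1{144}\,\frac{\theta J}{J}\,\frac{\theta J}{J-1}
=:\theta^2+A_1\theta+A_2 .
\end{equation}
Here $A_1$ and $A_2$ are regular on $\P^1\setminus\Sigma$, and $\Pi A_1$ and $\Pi^2A_2$ are polynomials. The exponents of $\cL$ at $0$ and $\infty$ lie in $\frac1{12}\Z$. Put $e_0=\operatorname{ord}_{t=0}\Delta$ and $e_\infty=\deg\Delta$. The monodromy of a non-isotrivial curve is not abelian, so $\Delta$ is not a monomial and $e_0<e_\infty$.

Let $u^d=t$ and $Q\in E(\C(u))$. Near any point of the $u$-line, a multiple of $Q$ lies in the identity component of the N\'eron model, and so has a meromorphic logarithm $\lambda=\int dX/Y$. This logarithm is holomorphic at points of $\C^\times$, because \eqref{eqW} is minimal there. At $0$ and $\infty$ the function $\lambda^{12}\Delta$, which does not depend on the equation, is holomorphic. Since $\cL\lambda$ does not depend on the branch of $\lambda$, we obtain Manin's map \cite{Man63}
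$$
\Man:\Gamma_d\otimes\C\longrightarrow \Pi^{-2}\,\C[u,u^{-1}],\qquad Q\longmapsto\cL\lambda ,
$$
which is $\C$-linear and $\mu_d$-equivariant. We need the following well-known form of his theorem of the kernel.

\begin{lemma}\label{lemKer}
The map $\Man$ is injective.
\end{lemma}

\begin{proof}
Let $\pi_1$ be the fundamental group of the $u$-line punctured over $\Sigma\cup\{0,\infty\}$. Continuation of logarithms defines a homomorphism $E(\C(u))\to H^1(\pi_1,\Lambda)$. A point in its kernel has a single-valued logarithm, so it is divisible by every integer. It is then zero, as $E(\C(u))$ is finitely generated. Hence $\Gamma_d\otimes\C$ embeds in $H^1(\pi_1,\Lambda\otimes\C)$. If $\Man(Q)=0$, then the logarithm of $Q$ lies in $\Lambda\otimes\C$, and the class of $Q$ vanishes.
\end{proof}

For $Q\in\Gamma_d\otimes\C$ and $a\in\Z$, write $Q_a=\frac1d\sum_{\zeta\in\mu_d}Q(\zeta u)\otimes\zeta^{-a}$. From now on, $d\nmid12$ is an exceptional level of $E$ and $0\ne P\in\Gamma_d^{\rm new}$. The components $P_a\in\Gamma_d\otimes\Q(\mu_d)$ with $a\in(\Z/d)^\times$ are Galois conjugate, so none of them is zero.

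Projecting the local logarithms of $P$ at $0$ and $\infty$, we get Laurent series solutions of $\cL\lambda=\Man(P_a)$ of the form
\begin{equation}\label{eqSeries}
\lambda_{a,0}=\sum_{\substack{b\equiv a\ (d)\\ b/d\,\ge\,-e_0/12}}\alpha_bu^b,\qquad
\lambda_{a,\infty}=\sum_{\substack{b\equiv a\ (d)\\ b/d\,\le\,-e_\infty/12}}\beta_bu^b .
\end{equation}
Since $a/d\notin\frac1{12}\Z$, they are the only solutions in $u^a\C((t))$ and $u^a\C((1/t))$. For $b\in\Z$ prime to $d$, we define
$$
G(b):=\beta_b-\alpha_b,
$$
with missing coefficients taken to be zero.

\begin{prop}\label{propG}
Let $b$ be prime to $d$.
\begin{itemize}
\item[(i)] If $-e_\infty/12<b/d<-e_0/12$, then $G(b)=0$.
\item[(ii)] The numbers $G(b+jd)$, for $0\le j<2N$, are not all zero.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is read off from \eqref{eqSeries}. For (ii), write $\Pi^2\cL=\sum_{i=0}^{2N}t^iR_i(\theta)$. Up to non-zero constants, $R_0$ and $R_{2N}$ are the indicial polynomials at $0$ and $\infty$, so they have no root in $b/d+\Z$. The operator $\Pi^2\cL$ sends $\lambda_{b,0}$ and $\lambda_{b,\infty}$ to the same Laurent polynomial. Therefore
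$$
\sum_{i=0}^{2N}R_i(b'/d-i)\,G(b'-id)=0\qquad\text{for all } b'\equiv b \pmod d .
$$
If $2N$ consecutive terms vanish, then $G$ vanishes on $b+d\Z$. The two series in \eqref{eqSeries} have disjoint supports, so both are zero. Then $\Man(P_b)=0$, contrary to Lemma \ref{lemKer}.
\end{proof}

\section{A zero lemma}\label{sec2}

This section does not involve elliptic curves. Fix a prime $p$ and $\pi\in\C_p$ with $\pi^{p-1}=-p$. Let $\C_p\langle z\rangle$ be the Tate algebra of the closed unit disc. For $\kappa\in\Q$ and $|\varrho|,|\kappa\varrho|<|\pi|$, it contains the binomial series
\begin{equation}\label{eqBinom}
(1+\varrho z)^\kappa=1+\pi\sum_{j\ge1}\frac{\pi^{j-1}}{j!}\prod_{i=0}^{j-1}\Big(\frac{\kappa\varrho}{\pi}-i\,\frac{\varrho}{\pi}\Big)z^j ,
\end{equation}
because $\pi^{j-1}/j!\in\Z_p[\pi]$.

\begin{dfn}
A continuous linear form $\Phi$ on $\C_p\langle z\rangle$ has \textit{degree at most $K$} if it vanishes on the image of an operator
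$$
\cR=z^r+\sum_{i\le K,\ j\le2}\epsilon_{ij}\,z^i\partial_z^j,\qquad 0\le r\le K,\quad |\epsilon_{ij}|<1 .
$$
An \textit{elementary sequence} of degree at most $K$ is a map $\Z\to\C_p$ given by
$$
x\longmapsto w^x\,\Phi\big((1+\varrho z)^{\kappa x+\kappa'}\big),
$$
where $\Phi$ is such a form, $w\in\C_p^\times$, $\kappa,\kappa'\in\Q$ and $|\varrho|,|\kappa\varrho|,|\kappa'\varrho|<|\pi|$. A sequence has \textit{complexity at most $K$} if it is a sum of at most $K$ products, each of at most $K$ elementary sequences of degree at most $K$.
\end{dfn}

\begin{rmk}\label{rmkStable}
Both classes of sequences are stable under multiplication by constants, under the substitutions $x\mapsto cx+x_0$ with $c,x_0\in\Z$, and under applying an element of $\operatorname{Gal}(\overline\Q_p/\Q_p)$, extended by continuity to $\C_p$, to their values.
\end{rmk}

\begin{prop}\label{propZero}
There is an integer $L=L(p,K)$ such that a sequence of complexity at most $K$ which vanishes at $L$ consecutive integers vanishes identically.
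\end{prop}

\begin{proof}
Write the sequence as $f(x)=\sum_iw_i^x\,\Psi_i(F_i^xH_i)$. Here $\Psi_i$ is a tensor product of forms of degree at most $K$, defined on a Tate algebra in at most $K$ variables $\mathbf z$, and $F_i,H_i$ are products of series \eqref{eqBinom}. Group the indices into classes $\sigma$ by the equivalence relation $|w_i/w_{i'}-1|<|\pi|$, and let $w_\sigma$ be one of the $w_i$ in the class $\sigma$. For $i\in\sigma$, define $U_i$ by $w_iF_i=w_\sigma(1+\pi U_i)$. Then for all $x\in\Z$,
\begin{equation}\label{eqMahler}
f(x)=\sum_\sigma w_\sigma^x\sum_{\nu\ge0}\binom x\nu\pi^\nu c_{\sigma,\nu},\qquad c_{\sigma,\nu}:=\sum_{i\in\sigma}\Psi_i(U_i^\nu H_i).
\end{equation}

\textit{Step 1.} There is a $\nu_0=\nu_0(p,K)$ such that, for each $\sigma$, either all the $c_{\sigma,\nu}$ vanish or
\begin{equation}\label{eqNoeth}
|c_{\sigma,\nu}|<\|c_\sigma\|:=\max_{\nu'\le\nu_0}|c_{\sigma,\nu'}|\qquad\text{for all }\nu>\nu_0 .
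\end{equation}
We use a Noetherian argument of the kind found in \cite{DvdD88}. Introduce one variable for each of the numbers $\epsilon_{ij}$, $\varrho/\pi$, $\kappa\varrho/\pi$, $\kappa'\varrho/\pi$ and $(w_i/w_\sigma-1)/\pi$ occurring in the class $\sigma$. Let $\cA$ be the ring of formal power series in these variables over $\Z_p[\pi]$, let $\fa$ be the ideal they generate, and let $\cA\langle\mathbf z\rangle$ be the $\fa$-adic completion of $\cA[\mathbf z]$. All the listed numbers have absolute value less than $1$, so there is a specialization map $\cA\langle\mathbf z\rangle\to\C_p\langle\mathbf z\rangle$.

By \eqref{eqBinom}, $H_i$ and $U_i$ lift to universal elements of $\cA\langle\mathbf z\rangle$ and $\fa\cA\langle\mathbf z\rangle$ respectively. The operator $\cR_j$ attached to the variable $z_j$ lifts to an operator congruent to $z_j^{r_j}$ modulo $\fa$. By successive approximation, every element of $\fa^\nu\cA\langle\mathbf z\rangle$ is a sum of elements of the images of the $\cR_j$ and of a remainder. This remainder is a polynomial with coefficients in $\fa^\nu$, of degree less than $r_j$ in each $z_j$.

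Collect the coefficients of such remainders of $U_i^\nu H_i$, for $i\in\sigma$, into a vector $\mathbf r_\nu\in\fa^\nu\cA^e$. Since $\Psi_i$ kills the images of its operators $\cR_j$, the number $c_{\sigma,\nu}$ is obtained by specializing $\mathbf r_\nu$ and applying a linear form independent of $\nu$. Let $\mathcal N\subseteq\cA^e$ be the submodule generated by all the $\mathbf r_\nu$. As $\cA$ is Noetherian, the Artin--Rees lemma provides $\nu_0$ such that $\mathcal N$ is generated by $\mathbf r_0,\ldots,\mathbf r_{\nu_0}$ and $\mathcal N\cap\fa^{\nu_0}\cA^e\subseteq\fa\mathcal N$. Thus, for $\nu>\nu_0$, the vector $\mathbf r_\nu$ is a combination of $\mathbf r_0,\ldots,\mathbf r_{\nu_0}$ with coefficients in $\fa$. This gives \eqref{eqNoeth}.

The universal objects depend only on the number of terms, the number of factors and the exponents $r_j$. There are finitely many possibilities for these, so one $\nu_0$ serves for all.

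\textit{Step 2.} Put $L=K(\nu_0+1)$. By Remark \ref{rmkStable} we may assume $f(0)=\cdots=f(L-1)=0$. Discard the classes for which all $c_{\sigma,\nu}$ vanish. By \eqref{eqMahler}, it suffices to show that no class remains. Suppose otherwise.

Let $T$ be a variable and $T_\sigma=(T/w_\sigma-1)/\pi$. Let $|\cdot|_\sigma$ be the Gauss norm on $\C_p[T]$ with respect to $T_\sigma$, and let $\phi_\sigma$ be the linear form with $\phi_\sigma(T_\sigma^\nu)=c_{\sigma,\nu}$. By \eqref{eqMahler}, $\sum_\sigma\phi_\sigma$ kills all polynomials of degree less than $L$.

Put $\Theta=\prod_\sigma T_\sigma^{\nu_0+1}$. Choose $\sigma$ with $\|c_\sigma\|\,|\Theta|_\sigma$ maximal, and then the largest $\nu$ with $|c_{\sigma,\nu}|=\|c_\sigma\|$. The polynomial $F=\Theta/T_\sigma^{\nu_0+1-\nu}$ has degree less than $L$. For $\sigma'\ne\sigma$, the expansion of $T_{\sigma'}$ in $T_\sigma$ has a constant term of absolute value $|T_{\sigma'}|_\sigma\ge1$. Hence the expansion of $F$ in $T_\sigma$ starts in degree $\nu$, with a coefficient of absolute value $|F|_\sigma=|\Theta|_\sigma$. It follows that
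$$
|\phi_\sigma(F)|=\|c_\sigma\|\,|\Theta|_\sigma .
$$
For $\sigma'\neq\sigma$, the polynomial $F$ is divisible by $T_{\sigma'}^{\nu_0+1}$ and satisfies $|F|_{\sigma'}\le|\Theta|_{\sigma'}$. So \eqref{eqNoeth} gives $|\phi_{\sigma'}(F)|<\|c_{\sigma'}\|\,|\Theta|_{\sigma'}\le|\phi_\sigma(F)|$. The sum of all the forms therefore does not vanish at $F$, a contradiction.
\end{proof}

\section{Logarithms on $p$-adic discs}\label{sec3}

We now express $G$ through elementary sequences. The map $\Man$, the series \eqref{eqSeries} and Proposition \ref{propG} are algebraic in nature, so we may transport them along a field isomorphism $\C\simeq\C_p$, which we fix. Assume that
$$
d=p^km,\qquad p\nmid m,\qquad p^k\nmid24 ,
$$
and put $h=p^{\min(k,4)}$ and $q_0=d/h$. Choose $\varrho\in\C_p$ with
\begin{equation}\label{eqRho}
|p^k/12|<|\varrho|<p^{1/2}\,|p^k/12|
\end{equation}
and $|\varrho|\ne|t'/t''-1|$ for all $t',t''\in\Sigma$. Then
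\begin{equation}\label{eqSplit}
|\varrho|\le|\varrho/q_0|<p^{1/2}\,|h/12|\le|\pi| .
\end{equation}
The last inequality holds because $h=16$ if $p=2$, because $9\mid h$ if $p=3$, and because $p\mid h$ if $p\ge5$.

Cover $\Sigma$ by at most $N$ disjoint discs $D_i=\{|t/t_i-1|\le|\varrho|\}$ with $t_i\in\Sigma$. On $D_i$ we use the coordinate $z$ defined by $t=t_i(1+\varrho z)$. The circle $C_i=\{|z|=1\}$ does not meet $\Sigma$. Let $v=u^h$, so that $v^{q_0}=t$. By \eqref{eqSplit}, the $v$-line splits into $q_0$ sheets over a slightly larger open disc $D_i^+$. We choose one of them,
\begin{equation}\label{eqSheet}
v=v_i(1+\varrho z)^{1/q_0},\qquad v_i^{q_0}=t_i .
\end{equation}
Let $\widetilde D_i$ be the part of the $u$-line lying over this sheet and over $D_i$. It is a $\mu_h$-torsor over $D_i$.

The next proposition is the only place where we use that the residue field is $\Fp$. The point is that its bound does not grow with $d$.

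\begin{prop}\label{propLocal}
The elements $Q\in\Gamma_d$ for which $\cL\lambda=\Man(Q)$ has an analytic solution on $\widetilde D_i$ form a $\Q$-subspace $\Gamma^{(i)}$ of codimension at most $240(N+1)h$.
\end{prop}

\begin{proof}
We work with Berkovich spaces. Choose $N_0\in\{3,4\}$ prime to $p$. Over the integers of $\C_p$, the modular curve $X(N_0)$ is a projective line with at least four cusps, which have distinct reductions. We place two of them at $0$ and $\infty$. The curve $X(N_0)$ carries a universal generalized elliptic curve, which is a Tate curve $\mathbb G_m/\mathsf q^\Z$ over the punctured residue disc of each cusp \cite{DR73}.

Let $Z$ be the smooth projective curve with function field $\C_p(u,E[N_0])$. It is Galois over the $t$-line, of degree at most $48d$. Over $Z$, the curve $E$ is the pull-back of the universal curve under a map $\varphi:Z\to X(N_0)$. We say that $Q$ is \textit{small} at $\xi\in Z^{\rm an}$ if a positive multiple of $Q$ reduces at $\xi$ to the zero section of the universal curve. This is an open condition on $\xi$.

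\textit{Step 1: the vertices.} Add to $\Sigma$ one more point of $D_i$, and let $S\subseteq Z$ be the preimage of the resulting set together with $0$ and $\infty$. By the Riemann--Hurwitz formula, $2g(Z)-2+|S|\le48d(N+1)$.

The stable model of the marked curve $(Z,S)$ gives a finite Galois invariant set $V\subseteq Z^{\rm an}$ with the following properties \cite[\S4]{BPR13}. Each component of $Z^{\rm an}\setminus V$ contains at most one point of $S$. Each component $\cB$ of $Z^{\rm an}\setminus(V\cup S)$ is an open disc, an open annulus or a punctured open disc. If the residue curve at $\xi\in V$ has genus $g_\xi$ and $r_\xi$ special points, then the weights $2g_\xi-2+r_\xi$ are positive and add up to $2g(Z)-2+|S|$. The non-special points of the residue curve correspond to the open discs $\cB$ attached to $\xi$.

Let $\cU\subseteq Z^{\rm an}$ be the preimage of the sheet \eqref{eqSheet} over $D_i^+$. The Galois group permutes the $q_0$ sheets transitively, so the weights of $V\cap\cU$ add up to at most $48(N+1)h$. Since $4g+r\le5(2g-2+r)$ whenever $2g-2+r>0$, we obtain
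\begin{equation}\label{eqWeights}
\sum_{\xi\in V\cap\,\cU}(4g_\xi+r_\xi)\le240(N+1)h .
\end{equation}
Every component of $\cU$ maps onto $D_i^+$. It therefore contains two points of $S$, and so it meets $V$.

A unit on a component $\cB$ is a monomial in a coordinate, multiplied by a function $1+\epsilon$ with $|\epsilon|<1$. This applies to $\varphi-c$ for every finite cusp $c$. As two distinct translates of a non-constant function cannot both be monomials, $\varphi(\cB)$ avoids the Gauss point of $X(N_0)$. Hence $\varphi(\cB)$ lies in a single residue disc.

\textit{Step 2: smallness at $\xi\in V$ is a condition of codimension at most $4g_\xi+r_\xi$.} Suppose first that $\varphi(\xi)$ is not in the residue disc of a cusp. Then $E$ reduces to a semistable elliptic curve over the function field of the residue curve. Its bad fibres lie over special points, because the functions $\varphi-c$ are units on the open discs attached to $\xi$. An elliptic curve over a function field of genus $g$ over $\Fp$ has rank at most $4g$ if it is constant, and at most $4g-4$ plus the degree of its conductor otherwise \cite[Lecture 1]{Ulm11}. A point with torsion reduction is small, so the claim follows in this case.

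Suppose now that $\varphi(\xi)$ is in the residue disc of a cusp. The value group at $\xi$ is $p^\Q$, so a multiple of $Q$ is represented on the Tate curve by a function $f$ with $|f(\xi)|=1$. The Tate uniformization is a topological covering, and the components $\cB$ are contractible. Therefore $f$ continues to a unit on each open disc attached to $\xi$, and the divisor of its reduction $\bar f$ is supported on the $r_\xi$ special points. This defines a linear map $\Gamma_d\to\Q^{r_\xi}$. On its kernel $\bar f$ lies in $\Fp^\times$, so $Q$ is small.

\textit{Step 3: if $Q$ is small on $V\cap\cU$, then it is small on $\cU$.} Let $\cB$ be a component meeting $\cU$. If $\varphi(\cB)$ is not in the residue disc of a cusp, then at each point of $\cB$ the reduction of $Q$ is a point of a constant elliptic curve, over $\Fp$ or over a rational function field. Such a point is torsion.

Otherwise $Q$ is represented on $\cB$ by a unit $f$. By Step 1, some end of $\cB$ is attached to a vertex in $\cU$. Smallness is open, so there are integers $a>0$ and $a'$ with $|f^a\mathsf q^{a'}-1|<1$ near this end. By the description of units, the same inequality holds on all of $\cB$. In both cases smallness extends to the puncture of $\cB$, if there is one.

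\textit{Step 4: the logarithm.} Let $Q$ be small on $\cU$. Locally, we apply the formal logarithm to a multiple $aQ$ and divide by $a$. The results glue to an analytic section over $\cU$ of the Lie algebra of the universal curve. Evaluating $dX/Y$ on it gives an analytic function $\lambda$ on $\cU\setminus S$. The construction does not depend on the level structure, so $\lambda$ descends to the $u$-line.

The functions $g_2\lambda^4$ and $g_3\lambda^6$ do not depend on the equation of $E$, so they are analytic at $S$ as well. At each point of $\widetilde D_i$, minimality gives $\operatorname{ord}g_2<4$ or $\operatorname{ord}g_3<6$. Hence $\lambda$ is analytic on all of $\widetilde D_i$.

Finally, Manin \cite{Man63} expresses $\Man(Q)$ rationally in $t$, the coordinates of $Q$ and their derivatives. On the formal group, $\cL\lambda=\Man(Q)$ is thus an identity of formal power series, and it holds for the $p$-adic logarithm too. So $Q\in\Gamma^{(i)}$, and \eqref{eqWeights} completes the proof.
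\end{proof}

Let $\gamma:\Gamma_d\to\bigoplus_i\Gamma_d/\Gamma^{(i)}\simeq\Q^M$ be the natural map, written in a basis adapted to the direct sum and extended linearly to $\Gamma_d\otimes\C_p$. By Proposition \ref{propLocal},
\begin{equation}\label{eqM}
M\le240N(N+1)p^4 .
\end{equation}

\begin{prop}\label{propFactor}
There is a map $\ell:\Z\to\C_p^M$, whose coordinates are elementary sequences of degree at most $2N+2$, such that
$$
G(b)=\ell(x)\cdot\gamma(P_b)
$$
whenever $b=1+hx$ is prime to $d$.
\end{prop}

\begin{proof}
Let $\Omega$ be the affinoid obtained from $\P^1$ by removing the open discs $\{|t/t_i-1|<|\varrho|\}$. Its supremum norm is the maximum of the Gauss norms on the circles $C_i$. On $C_i$ we have $\theta=\varrho^{-1}(1+\varrho z)\partial_z$. Hence $\theta$ has norm at most $|\varrho|^{-1}$, and so does every logarithmic derivative $\theta f/f$. From \eqref{eqPF} we get $|A_1|\le|12\varrho|^{-1}$ and $|A_2|\le|12\varrho|^{-2}$. For $s\in\Q$ with $|s|=p^k$, put
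$$
\cL_s=(\theta+s)^2+A_1(\theta+s)+A_2 .
$$
By \eqref{eqRho} we have $|12\varrho s|>1$, so $s^{-2}\cL_s-1$ has norm less than $1$. Therefore $\cL_s$ is invertible on $\mathcal O(\Omega)$ and on each $\mathcal O(C_i)$.

\textit{The local forms.} Put $s_0=1/d$. For $Q\in\Gamma_d\otimes\C_p$, the function $\mathsf m_Q=u^{-1}\sum_a\Man(Q_a)$, with $a\in\Z/d$ running over the classes congruent to $1$ modulo $h$, is $\mu_h$-invariant. Through \eqref{eqSheet} we regard it as an element of $\Pi^{-2}\mathcal O(D_i)$. Define
$$
g_{Q,i}=\cL_{s_0}^{-1}\mathsf m_Q\in\mathcal O(C_i),\qquad
\Phi_{Q,i}(f)=\Res_{C_i}\Big(f\,g_{Q,i}\,\frac{dt}{t}\Big)\quad\text{for }f\in\mathcal O(D_i).
$$
If $Q\in\Gamma^{(i)}$, project an analytic solution on $\widetilde D_i$ to the $\mu_h$-eigenspace of $u$ and divide by $u$. This gives a solution of $\cL_{s_0}g=\mathsf m_Q$ in $\mathcal O(D_i)$. By uniqueness it equals $g_{Q,i}$, and so $\Phi_{Q,i}=0$. Thus $\Phi_{Q,i}$ depends linearly on the class of $Q$ in $(\Gamma_d/\Gamma^{(i)})\otimes\C_p$.

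Since $\Pi^2\mathsf m_Q$ is analytic on $D_i$, integration by parts shows that $\Phi_{Q,i}$ kills the image of
$$
s_0^{-2}\Big((s_0-\theta)^2\circ\Pi^2+(s_0-\theta)\circ A_1\Pi^2+A_2\Pi^2\Big).
$$
In the coordinate $z$, this operator has polynomial coefficients of degree at most $2N+2$. By the estimates above, it differs from multiplication by $\Pi^2$ by an operator whose coefficients have smaller Gauss norm than $\Pi^2$. As $\Pi$ has no root on $C_i$, a constant multiple of $\Pi^2$ reduces to a power of $z$. Hence $\Phi_{Q,i}$ has degree at most $2N+2$. By \eqref{eqSplit} and \eqref{eqSheet}, the sequence $x\mapsto\Phi_{Q,i}(v^{-x})$ is elementary. We take these sequences as the coordinates of $\ell$, with $Q$ running over the chosen basis of each $\Gamma_d/\Gamma^{(i)}$.

\textit{The residue formula.} Let $b=1+hx$ be prime to $d$, and put $s=b/d=s_0+x/q_0$. Write $u^{-b}\Man(P_b)=\Pi^{-2}\sum_ja_jt^j$, a finite sum, and set
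$$
g=\sum_ja_jt^j\,\cL_{s+j}^{-1}(\Pi^{-2}).
$$
This function is analytic on $\Omega$ apart from poles at $0$ and $\infty$, and $\cL_sg=u^{-b}\Man(P_b)$. By the uniqueness of \eqref{eqSeries}, its expansions at these two points are $u^{-b}\lambda_{b,0}$ and $u^{-b}\lambda_{b,\infty}$. So $g\,dt/t$ has residues $\alpha_b$ and $-\beta_b$ there. On $C_i$ we have $\cL_{s_0}(v^xg)=v^x\cL_sg=\mathsf m_{P_b}$, whence $g=v^{-x}g_{P_b,i}$. The residue theorem on $\Omega$ now gives
$$
G(b)=\sum_i\Res_{C_i}\Big(g\,\frac{dt}t\Big)=\sum_i\Phi_{P_b,i}(v^{-x})=\ell(x)\cdot\gamma(P_b),
$$
as required.
\end{proof}

\section{Exceptional levels}\label{sec4}

We keep the notation of Section \ref{sec3}. To prove Theorem \ref{thm2} we must bound $p^k$ and $m$ in terms of $p$ and $n$. One argument does both, applied to the following two choices of a modulus $q$ and an infinite set $\cC$ of multipliers:
\begin{itemize}
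\item[(I)] $q=p^k/h$, and $\cC$ is the set of positive integers congruent to $1$ modulo $h$;
\item[(II)] $q=m$, and $\cC$ is the set of powers of $p$.
\end{itemize}
In both cases $h$ divides $d/q$. Put $b(x)=1+(d/q)x$, and call $x\in\Z$ \textit{admissible} if $b(x)$ is prime to $d$.

\begin{lemma}\label{lemSieve}
Let $K\ge1$ and $\varepsilon>0$, and assume that $q$ is large in terms of $p$, $K$ and $\varepsilon$. If a sequence $f$ of complexity at most $K$ is non-zero at some admissible integer $x_0$, then it is non-zero at some admissible integer in each real interval of length $\varepsilon q$.
\end{lemma}

\begin{proof}
Let $L=L(p,K)$. In case (I) every integer is admissible, and Proposition \ref{propZero} applies directly.

In case (II), let $W$ be the product of the primes at most $2L$ which divide $m$, and let $\omega$ be the number of prime factors of $m$. The $L$ integers $x_0+W(y+j)$, for $0\le j<L$, are all admissible as soon as $y$ avoids $L$ residue classes modulo each prime factor of $m$ greater than $2L$. By inclusion and exclusion, at least $2^{-\omega}H-(L+1)^\omega$ among any $H$ consecutive values of $y$ have this property. Now $W$ is bounded in terms of $L$, and $(2L+2)^\omega=m^{o(1)}$. So for large $m$ we can choose such a $y$ with all $L$ integers in the given interval. The sequence $j\mapsto f(x_0+W(y+j))$ has complexity at most $K$ and is non-zero at $j=-y$. By Proposition \ref{propZero}, it is non-zero for some $0\le j<L$.
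\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For admissible $x$, write $G[x]=G(b(x))$ and $\gamma[x]=\gamma(P_{b(x)})$. The vector $\gamma[x]$ lies in $\Q(\mu_d)^M$ and depends only on $x$ modulo $q$. By Proposition \ref{propFactor},
$$
G[x]=\ell[x]\cdot\gamma[x],
$$
where $\ell[x]=\ell(dx/qh)$ has elementary coordinates. By Proposition \ref{propG}(i), there is a closed real interval $I$ of length $q/24$ such that $G[x]=0$ for all admissible $x\in I$.

Recall that $\operatorname{Gal}(\Q_p(\mu_d)/\Q_p)=(\Z/p^k)^\times\times\langle p\rangle\subseteq(\Z/p^k)^\times\times(\Z/m)^\times$. For $c\in\cC$, let $c^*$ be its element $(c,1)$ in case (I) and $(1,c)$ in case (II). Extend it to a continuous automorphism $\tau_c$ of $\C_p$. Since $P$ and $\gamma$ are defined over $\Q$, we have $\tau_c\,\gamma(P_b)=\gamma(P_{c^*b})$. Moreover $c^*\equiv1$ modulo $d/q$ and $c^*\equiv c$ modulo $q$. Hence there is an integer $x_c$ such that $x\mapsto cx+x_c$ preserves admissibility and
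$$
\tau_c\,\gamma[x]=\gamma[cx+x_c].
$$
For $j\in\Z$ we define
$$
f_{c,j}(x)=\tau_c^{-1}\,\ell[cx+x_c+jq],\qquad I_{c,j}=\{x\in\R:\ cx+x_c+jq\in I\}.
$$
Then, for admissible $x$,
\begin{equation}\label{eqKey}
f_{c,j}(x)\cdot\gamma[x]=\tau_c^{-1}\,G[cx+x_c+jq],
\end{equation}
and this is zero if $x\in I_{c,j}$. The intervals $I_{c,j}$ have length $q/24c$, and consecutive ones differ by a translation of $q/c$.

Choose $c_0=1$ and $c_1,\ldots,c_{M+1}\in\cC$, each as small as possible subject to
$$
c_{l+1}\ge24(2N+1)c_l .
$$
Every interval of length $q/24c_l$ then contains $I_{c_{l+1},j}$ for $2N$ consecutive values of $j$. By \eqref{eqM} and $N\le32n$, the $c_l$ are bounded in terms of $p$ and $n$. By Remark \ref{rmkStable}, so is the complexity of the coordinates of any exterior product of vectors $f_{c,j}$. Suppose that $q$ is large enough for Lemma \ref{lemSieve} to apply to these coordinates with $\varepsilon=1/24c_{M+1}$. We derive a contradiction.

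We construct, for $l=0,\ldots,M+1$, vectors $f_1,\ldots,f_l$ among the $f_{c,j}$ and an interval $I_l$ of length $q/24c_l$ such that
\begin{itemize}
\item[(a)] $f_i(x)\cdot\gamma[x]=0$ for all $i\le l$ and all admissible $x\in I_l$;
\item[(b)] $f_1(x)\wedge\cdots\wedge f_l(x)\neq0$ for some admissible $x\in I_l$.
\end{itemize}
For $l=0$, take any interval of length $q/24$ containing the admissible integer $0$.

Assume the construction has reached some $l\le M$, and fix $x\in I_l$ as in (b). Put $c=c_{l+1}$, and consider $2N$ consecutive values of $j$ with $I_{c,j}\subseteq I_l$. By Proposition \ref{propG}(ii) and \eqref{eqKey}, one of them satisfies $f_{c,j}(x)\cdot\gamma[x]\neq0$. Set $f_{l+1}=f_{c,j}$ and $I_{l+1}=I_{c,j}$, so that (a) holds for $l+1$. The vectors $f_1(x),\ldots,f_l(x)$ are independent and orthogonal to $\gamma[x]$, while $f_{l+1}(x)$ is not orthogonal to it. Hence $f_1\wedge\cdots\wedge f_{l+1}$ is non-zero at the admissible integer $x$. By Lemma \ref{lemSieve}, it is also non-zero at an admissible integer of $I_{l+1}$. This is (b) for $l+1$.

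For $l=M+1$, property (b) gives $M+1$ independent vectors in $\C_p^M$, which is impossible. So $q$ is bounded in terms of $p$ and $n$ in both cases. As $h\le p^4$, the same is true of $d=h\cdot(p^k/h)\cdot m$.
\end{proof}

It remains to pass from levels to points.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $d\in\cE_n$ divide a power of $m$. Either $d\mid24$, or there is a prime $p\mid m$ for which the $p$-part of $d$ does not divide $24$. By Theorem \ref{thm2} there are finitely many such $d$, so they all divide $m^{k_1}$ for some $k_1=k_1(m,n)$.

Put $F=\C(t^{1/m^{k_1}})$ and $F_\infty=\C(t^{1/m^\infty})$. By \eqref{eqNew} we have $E(F_\infty)\otimes\Q=E(F)\otimes\Q$. Hence the conjugates over $F$ of a point of $E(F_\infty)$ differ by torsion points. A torsion point of order $e$ gives a non-constant map $\P^1\to X_1(e)$, which forces $e\le12$. So $E(F_\infty)$ has at most $144$ torsion points, and each of its points has degree at most $144$ over $F$. All subextensions of $F_\infty/F$ of such degree lie in $\C(t^{1/m^{k_1+7}})$, and we may take $k=k_1+7$. The curve has height at most $nm^k$ over this field, so its rank there is at most $10nm^k$.
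\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
By \eqref{eqNew}, the difference in (i) is at most $\sum10nd$, where $d$ runs over the multiples of $p$ in $\cE_n$. This sum is finite by Theorem \ref{thm2}.

For (ii), suppose that the elements of $\cE_n$ involve finitely many primes. Then $\cE_n$ is finite by Theorem \ref{thm2}, and \eqref{eqNew} bounds all the ranks. Conversely, an exceptional level $d$ contributes at least $[\Q(\mu_d):\Q]$ to the rank, so a uniform bound on the ranks forces $\cE_n$ to be finite.
\end{proof}

\begin{thebibliography}{DvdD88}

\bibitem[BPR13]{BPR13} M. Baker, S. Payne and J. Rabinoff. On the structure of non-Archimedean analytic curves. In \textit{Tropical and non-Archimedean geometry}, Contemp. Math. 605, 93--121, 2013.

\bibitem[DR73]{DR73} P. Deligne and M. Rapoport. Les sch\'emas de modules de courbes elliptiques. In \textit{Modular functions of one variable II}, Lecture Notes in Math. 349, 143--316, 1973.

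\bibitem[DT26]{DT26} P. Dolce and F. Tropeano. Mordell--Weil groups over unramified abelian extensions of function fields. arXiv:2612.22835.

\bibitem[DvdD88]{DvdD88} J. Denef and L. van den Dries. $p$-adic and real subanalytic sets. \textit{Ann. of Math.} 128, 79--138, 1988.

\bibitem[Ell06]{Ell06} J. S. Ellenberg. Selmer groups and Mordell--Weil groups of elliptic curves over towers of function fields. \textit{Compos. Math.} 142, 1215--1230, 2006.

\bibitem[Fas97]{Fas97} L. A. Fastenberg. Mordell--Weil groups in procyclic extensions of a function field. \textit{Duke Math. J.} 89, 217--224, 1997.

\bibitem[LZ26]{LZ26} K.-H. Lee and Y. Zhang. An elliptic curve over $\C(t)$ of Mordell--Weil rank 76. arXiv:2612.49086.

\bibitem[Man63]{Man63} Yu. I. Manin. Rational points on algebraic curves over function fields. \textit{Izv. Akad. Nauk SSSR Ser. Mat.} 27, 1395--1440, 1963.

\bibitem[Man69]{Man69} Yu. I. Manin. The $p$-torsion of elliptic curves is uniformly bounded. \textit{Izv. Akad. Nauk SSSR Ser. Mat.} 33, 459--465, 1969.

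\bibitem[Par26]{Par26} J.-Y. Park. Dihedral Galois $j$-maps and geometric Mordell--Weil rank 64. arXiv:2612.36660.

\bibitem[Shi92]{Shi92} T. Shioda. Some remarks on elliptic curves over function fields. \textit{Ast\'erisque} 209, 99--114, 1992.

\bibitem[Sil00]{Sil00} J. H. Silverman. A bound for the Mordell--Weil rank of an elliptic surface after a cyclic base extension. \textit{J. Algebraic Geom.} 9, 301--308, 2000.

\bibitem[Sti87]{Sti87} P. F. Stiller. The Picard numbers of elliptic surfaces with many symmetries. \textit{Pacific J. Math.} 128, 157--189, 1987.

\bibitem[Ulm02]{Ulm02} D. Ulmer. Elliptic curves with large rank over function fields. \textit{Ann. of Math.} 155, 295--315, 2002.

\bibitem[Ulm11]{Ulm11} D. Ulmer. Elliptic curves over function fields. In \textit{Arithmetic of $L$-functions}, IAS/Park City Math. Ser. 18, 211--280, 2011.

\end{thebibliography}

\end{document}
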